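# The Wideband Slope of Interference Channels: A Short Proof for the Small Bandwidth Case

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper concerns the $K$-user complex Gaussian interference channel when the bandwidth is fixed and the power tends to zero. Shen and Høst-Madsen proved that, for every $\sigma>0$, the sum wideband slope is at most $2+\sigma$ on an open set of channels whose closure contains the all-ones channel. We give a short proof. The normalized upper triangle of the channel matrix is read as a table of inner products of $K$ unit vectors. These vectors define one receiver that can decode every message, so the sum rate at power $P$ is at most $\log\det(\mathbf I+P\mathbf M)$ for a fixed matrix $\mathbf M$. The theorem follows from the traces of $\mathbf M$ and $\mathbf M^2$.

## I. Introduction

Verdú [1] described the trade-off between bandwidth and power at low SNR by two numbers. One is the minimum energy per bit. The other is the wideband slope $\mathcal S_0$, the growth of spectral efficiency per 3 dB of energy above that minimum. Since $\mathrm{SNR}=P/(BN_0)$, the regime can be reached by increasing the bandwidth $B$ or by decreasing the power $P$. Shen and Høst-Madsen [2], [3] found that the two limits behave differently in an interference channel.

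The natural reference point is the channel $\underline 1$, in which every gain equals one. There, time division (TDMA) is optimal and the sum slope is $2$, against $2K$ without interference. In other regimes this channel is exceptional. Interference alignment recovers half of the interference-free degrees of freedom for generic time-varying channels [4], and half of the interference-free slope when $B\to\infty$ [2]. The main theorem of [3], its Theorem 12, says that $\underline 1$ is not exceptional when $P\to0$: the sum slope is at most $2+\sigma$ on an open set with $\underline 1$ in its closure.

The proof in [3] first finds the exact sum capacity of a triangular "generalized Z-channel". It uses $K(K-1)/2$ side-information signals, power-dependent noise correlations chosen to create Markov chains, and a long chain of entropy cancellations. It then optimizes over input covariances by the Karush–Kuhn–Tucker conditions and applies a continuity theorem for parametric optimization.

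The shortest route through the literature that we know replaces the first stage by Tuninetti's Z-channel theorem [5, Theorem 2]. That route still needs a power-dependent noise covariance, a proof that it is a valid covariance at small power, and a verification of conditional degradedness at each receiver.

The proof given here uses none of these steps, because the slope does not require an exact capacity. We bound the sum rate through one receiver that imitates the $K$ decoders in turn. This device is the genie-MAC (multiple access channel) bound of Jose and Vishwanath [6], which builds on ideas of Sato [7] and Kramer [8]. In [6] the choice of receiver is an optimization problem, solved for channel matrices of rank one. Our contribution is an explicit choice, given by one matrix square root and independent of the power, that already yields the required slope.

The complete proof consists of Section II-B and Appendices A–C, and it uses no result of [3], [5] or [6]. Section IV, which is not needed for it, shows that the bound is tight and recovers the Z-channel capacity as well.

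## II. System Model And Preliminaries

Let $K\ge2$ and normalize $B=N_0=1$. Receiver $j$ observes
$$
y_j[t]=\sum_{i=1}^K C_{ji}\,x_i[t]+z_j[t], \tag{1}
$$
where the $z_j[t]$ are i.i.d. $\mathcal{CN}(0,1)$. The channel $\underline C=(C_{ji})$ is a complex matrix with nonzero diagonal entries. Logarithms are natural, and $\dagger$ denotes conjugate transpose.

### A. Codes And Signaling

The messages $W_1,\dots,W_K$ are independent and uniform. Transmitter $j$ maps $W_j$ to a codeword $x_j^n$ with $\frac1n\sum_t E|x_j[t]|^2\le P_j$. Rates are achievable if every receiver's average error probability can be made to vanish as $n\to\infty$. The inputs need not be Gaussian or circularly symmetric.

Besides textbook facts [9], we use the maximum entropy bound [10, Lemma 2]. Any complex random vector $\underline Y$, circularly symmetric or not, with covariance matrix $\mathbf V=E[(\underline Y-E\underline Y)(\underline Y-E\underline Y)^\dagger]$ satisfies
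$$
h(\underline Y)\le\log\det(\pi e\mathbf V), \tag{2}
$$
with equality for $\mathcal{CN}(0,\mathbf V)$.

### B. Performance Measures

As in [3], the slope is taken under the equal power constraint $P_1=\dots=P_K=P$. Let $R_{sum}(P)$ be the sum capacity, and put
$$
T=\sum_j|C_{jj}|^2,\qquad F=\sum_j|C_{jj}|^4,\qquad Q=F+2\sum_{j<i}|C_{jj}|^2|C_{ji}|^2 .
$$
TDMA and the interference-free channel give
$$
\frac1K\sum_j\log\left(1+K|C_{jj}|^2P\right)\le R_{sum}(P)\le\sum_j\log\left(1+|C_{jj}|^2P\right). \tag{3}
$$
Hence the energy per bit $KP\log2/R_{sum}(P)$ approaches its infimum $K\log 2/T$ exactly when $P\to0$. Its ratio to the infimum is $TP/R_{sum}(P)$, so the definition of slope in [1], [3] takes the following form.

**Definition 1 (Sum slope).**
$$
\mathcal S_0=\lim_{P\downarrow0}\frac{R_{sum}(P)}{\log\left(TP/R_{sum}(P)\right)} .
$$

We need not assume that the limit exists. All upper bounds below hold for the upper limit, and all lower bounds hold for the lower limit.

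*Remark 2.* The quotient $r/\log(TP/r)$ is increasing in $r\in(0,TP)$. If
$$
r=TP-\tfrac12qP^2+O(P^3),\qquad q>0, \tag{4}
$$
then its denominator is $qP/(2T)+O(P^2)$, so the quotient tends to $2T^2/q$. An upper or lower bound on $R_{sum}$ of the form (4) therefore makes $2T^2/q$ an upper or lower bound, respectively, on $\mathcal S_0$.

The right side of (3) has $q=F$, and the left side has $q=KF$. Thus
$$
\mathcal S_{0,\text{no interference}}=\frac{2T^2}{F}\le2K,\qquad
\Delta\mathcal S_0\triangleq\frac{\mathcal S_0}{\mathcal S_{0,\text{no interference}}}\ge\frac1K . \tag{5}
$$
The first inequality is Cauchy–Schwarz, and $1/K$ is the value achieved by TDMA.

## III. Multiple Access Outer Bound

Section III-A bounds the sum rate by that of an auxiliary receiver with $K$ antennas. Section III-B chooses this receiver and deduces the main theorem.

### A. The Auxiliary Receiver And Its Sum Rate

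Suppose user $i$ reaches the auxiliary receiver along a vector $a_i$, and the receiver listens to user $j$ along a unit vector $u_j$. Once messages $1,\dots,j-1$ are decoded, the receiver can change their gains at will. To imitate receiver $j$, it therefore only has to match the gains of users $j,\dots,K$.

**Lemma 3.** *Let $u_1,\dots,u_K\in\mathbb C^K$ be unit vectors, and let $a_1,\dots,a_K\in\mathbb C^K$ satisfy*
$$
u_j^\dagger a_i=C_{ji}\qquad\text{for all } j\le i. \tag{6}
$$
*Then all achievable rates of the channel (1) satisfy*
$$
\sum_jR_j\le\log\det\Big(\mathbf I+\sum_iP_i\,a_ia_i^\dagger\Big).
$$

This is a complex version of the sum-rate bound that follows from [6, Lemma 1]. Appendix A proves it in full.

### B. Sum Slope Outer Bound Near The $\underline 1$-Channel

We take $a_i=C_{ii}u_i$, so that each $u_i$ is a matched filter. Condition (6) then simply prescribes the inner products of the $u_i$.

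**Definition 4.** $\mathbf\Gamma=\mathbf\Gamma(\underline C)$ is the Hermitian matrix with $\Gamma_{ji}=C_{ji}/C_{ii}$ for $j\le i$.

**Theorem 5.** *If $\mathbf\Gamma\succeq0$, then*
$$
\mathcal S_0\le\frac{2T^2}{Q},\qquad\text{equivalently}\qquad\Delta\mathcal S_0\le\frac FQ . \tag{7}
$$

Appendix B contains the proof. For $K=2$, this bound was obtained in [2, Section III]. The bound of [3, Theorem 10] is a maximum over normalized input covariances. Its objective equals $2T^2/Q$ when they are all $\frac12\mathbf I$, so (7) is at least as strong.

Let $\underline C^{(\alpha)}$ be the symmetric channel with direct gains $1$ and cross gains $\sqrt\alpha$. For $0<\alpha<1$ it has
$$
\mathbf\Gamma=(1-\sqrt\alpha)\,\mathbf I+\sqrt\alpha\,\underline 1\succ0,\qquad T=F=K,\qquad Q=K+K(K-1)\alpha . \tag{8}
$$
Positive definiteness holds because the all-ones matrix $\underline 1$ is positive semidefinite. Theorem 5 gives $\mathcal S_0\le 2K/(1+(K-1)\alpha)$. This is [3, Theorem 11], with $\alpha$ the cross power gain as in the proof given there.

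We can now state the main theorem.

**Theorem 6 (Shen and Høst-Madsen).** *For every $\sigma>0$ there is an open set $\tilde{\mathcal C}_\sigma\subset\mathbb C^{K\times K}$, with $\underline 1\in\mathrm{cl}(\tilde{\mathcal C}_\sigma)$, on which*
$$
\mathcal S_0\le2+\sigma\qquad\text{and}\qquad\frac1K\le\Delta\mathcal S_0\le\frac1K+\frac{\sigma}{2K}. \tag{9}
$$
*In particular, $\Delta\mathcal S_0$ tends uniformly to the TDMA value $1/K$ as $\sigma\to0$. The same holds in the space $\mathbb C^{K(K-1)}$ of channels with unit direct gains.*

*In either space, $\Pr(\tilde{\mathcal C}_\sigma)>0$ for every distribution whose support contains a neighborhood of $\underline 1$. This includes the case where the magnitudes and phases have a joint density that is positive near $\underline 1$.*

Appendix C contains the proof. A condition on the support is implicit in [3], and Remark 8 shows that one is necessary.

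## IV. Achievable Scheme And Tightness

It is natural to ask whether so simple a choice of receiver loses anything. Call the link from transmitter $i$ to receiver $j\ne i$ *strong* if $|C_{ji}|>|C_{ii}|$. At low power a strong link does no harm. This is Carleial's interference decoding argument [11], used for two users in [2].

**Lemma 7.** *Let $\mathcal I_j$ be the set of $i\neq j$ whose link to receiver $j$ is not strong. For all sufficiently small $P_1,\dots,P_K$, the capacity region contains the rates*
$$
R_j=\log\left(1+\frac{P_j|C_{jj}|^2}{1+\sum_{i\in\mathcal I_j}P_i|C_{ji}|^2}\right).
$$

*Proof.* Use independent circularly symmetric Gaussian codebooks. If the link from $i$ to $j$ is strong and the powers are small, then
$$
\frac{|C_{ji}|^2}{1+\sum_{l\ne i}P_l|C_{jl}|^2}>|C_{ii}|^2 .
$$
Since $R_i\le\log(1+P_i|C_{ii}|^2)$, receiver $j$ can decode user $i$ while treating all other signals as noise. It subtracts every such user and then decodes its own message, treating the rest as noise. ∎

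*Remark 8.* On the open set where every cross link is strong, Lemma 7 gives $\Delta\mathcal S_0=1$. In particular, $\mathcal S_0=2K$ at $\underline C^{(\alpha)}$ for every $\alpha>1$. So for $\sigma<2K-2$, the closure in Theorem 6 cannot be replaced by the interior. The term "upper semi-continuous" in [3] must be read in the sense spelled out there, which is that of Theorem 6. For the same $\sigma$, a density concentrated near such a $\underline C^{(\alpha)}$ gives the event $\mathcal S_0\le2+\sigma$ probability zero.

**Theorem 9.** *Suppose $\mathbf\Gamma\succ0$, and put $N_j=1+\sum_{i>j}P_i|C_{ji}|^2$. For all sufficiently small $P_1,\dots,P_K$, achievable rates satisfy*
$$
\sum_jR_j\le\sum_j\log\left(1+\frac{P_j|C_{jj}|^2}{N_j}\right). \tag{10}
$$
*If every link $C_{ji}$ with $i<j$ is zero or strong, then the right side of (10) is the sum capacity, and (7) holds with equality.*

When those links are all zero, this is the Z-channel result [3, Theorem 9], with the maximum over input covariances evaluated. Theorem 9 can also be deduced from [5, Theorems 2 and 3]. Appendix D derives it from Lemma 3.

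## V. Conclusion

The near-optimality of TDMA on an open set next to $\underline 1$ has a geometric explanation. When $\mathbf\Gamma\succeq0$, every good code for the interference channel is also a good code for a multiple access channel whose users arrive along unit vectors with Gram matrix $\mathbf\Gamma$. Each user keeps its received energy, so the minimum energy per bit is unchanged. Near $\underline 1$ the vectors are almost parallel, so the users share essentially one complex dimension, and one complex dimension has slope $2$.

## Appendix A: Proof of Lemma 3

Take a sequence of codes achieving $(R_1,\dots,R_K)$, and send the same codewords over the channel
$$
\underline Y[t]=\sum_ia_ix_i[t]+\underline Z[t],
$$
where the $\underline Z[t]$ are i.i.d. $\mathcal{CN}(0,\mathbf I)$ and independent of the messages. By (6),
$$
\tilde y_j[t]\triangleq u_j^\dagger\underline Y[t]+\sum_{i<j}\big(C_{ji}-u_j^\dagger a_i\big)x_i[t]
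=\sum_iC_{ji}x_i[t]+u_j^\dagger\underline Z[t].
$$
The first expression shows that $\tilde y_j^n$ is a function of $\underline Y^n$ and $W_1,\dots,W_{j-1}$. Since $\|u_j\|=1$, the second shows that $(W_j,\tilde y_j^n)$ has the same distribution as $(W_j,y_j^n)$. Fano's inequality, data processing and the independence of the messages give
$$
nR_j-o(n)\le I(W_j;\tilde y_j^n)\le I(W_j;\underline Y^n\mid W_1,\dots,W_{j-1}).
$$
Let $p_i[t]$ be the variance of $x_i[t]$. Summing over $j$,
$$
\begin{aligned}
n\sum_jR_j-o(n)&\overset{(a)}\le I(W_1,\dots,W_K;\underline Y^n)=h(\underline Y^n)-h(\underline Z^n)\\
&\overset{(b)}\le\sum_{t=1}^n\log\det\Big(\mathbf I+\sum_ip_i[t]\,a_ia_i^\dagger\Big)\\
&\overset{(c)}\le n\log\det\Big(\mathbf I+\sum_iP_i\,a_ia_i^\dagger\Big).
\end{aligned}
$$

**(a)** is the chain rule.

**(b)** uses $h(\underline Y^n)\le\sum_th(\underline Y[t])$ and (2). The matrix shown is the covariance of $\underline Y[t]$ because the users are independent.

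**(c)** uses the concavity and monotonicity of $\log\det$, together with $\frac1n\sum_tp_i[t]\le P_i$.

Divide by $n$ and let $n\to\infty$. ∎

## Appendix B: Proof of Theorem 5

Let $u_1,\dots,u_K$ be the columns of $\mathbf\Gamma^{1/2}$, and let $a_i=C_{ii}u_i$. Since $u_j^\dagger u_i=\Gamma_{ji}$, the $u_j$ are unit vectors and (6) holds.

Put $\mathbf M=\sum_ia_ia_i^\dagger$. For $j\le i$ we have $a_j^\dagger a_i=\overline{C_{jj}}\,C_{ji}$, so
$$
\mathrm{Tr}\,\mathbf M=\sum_j\|a_j\|^2=T,\qquad
\mathrm{Tr}\,\mathbf M^2=\sum_{i,j}|a_j^\dagger a_i|^2=Q .
$$
Apply Lemma 3 and expand $\log(1+P\lambda)$ for each eigenvalue $\lambda$ of $\mathbf M$:
$$
R_{sum}(P)\le\log\det(\mathbf I+P\mathbf M)=TP-\tfrac12QP^2+O(P^3).
$$
Remark 2 gives (7). ∎

## Appendix C: Proof of Theorem 6

Define
$$
\tilde{\mathcal C}_\sigma=\left\{\underline C:\ C_{jj}\ne0\text{ for all }j,\quad\mathbf\Gamma(\underline C)\succ0,\quad\frac FQ<\frac1K+\frac\sigma{2K}\right\}.
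$$
This set is open, because $\mathbf\Gamma$ and $F/Q$ are continuous wherever the direct gains are nonzero. On it, Theorem 5 and (5) give the two bounds on $\Delta\mathcal S_0$ in (9). Then (5) gives $\mathcal S_0\le2K\Delta\mathcal S_0\le2+\sigma$.

By (8), for $0<\alpha<1$ the channel $\underline C^{(\alpha)}$ has $\mathbf\Gamma\succ0$ and $F/Q=1/(1+(K-1)\alpha)$. It therefore belongs to $\tilde{\mathcal C}_\sigma$ for all $\alpha<1$ close enough to $1$. Letting $\alpha\uparrow1$ shows that $\underline 1\in\mathrm{cl}(\tilde{\mathcal C}_\sigma)$. These channels have unit direct gains, so the argument applies equally in $\mathbb C^{K(K-1)}$.

Finally, $\tilde{\mathcal C}_\sigma$ meets every neighborhood of $\underline 1$, and so it meets the support of the distribution. An open set that meets the support has positive probability. ∎

## Appendix D: Proof of Theorem 9

Let $\mathbf\Sigma$ be the Hermitian matrix with
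$$
\Sigma_{jk}=\frac{C_{jk}}{C_{kk}}N_k-\sum_{i>k}P_iC_{ji}\overline{C_{ki}},\qquad j\le k .
$$
This is the noise covariance of [5, Theorem 2], used here as a Gram matrix. Its diagonal entries are $1$, and it tends to $\mathbf\Gamma$ as the powers tend to zero. So $\mathbf\Sigma\succ0$ for small powers, and the columns $u_j$ of $\mathbf\Sigma^{1/2}$ are unit vectors.

Starting from $\mathbf D_K=\mathbf I$, define for $k=K,\dots,1$
$$
a_k=\frac{C_{kk}}{N_k}\mathbf D_ku_k,\qquad\mathbf D_{k-1}=\mathbf D_k+P_ka_ka_k^\dagger .
$$
Suppose (6) holds for all $i>k$. Then for $j\le k$,
$$
u_j^\dagger a_k=\frac{C_{kk}}{N_k}\Big(\Sigma_{jk}+\sum_{i>k}P_iC_{ji}\overline{C_{ki}}\Big)=C_{jk}.
$$
By downward induction (6) holds throughout, and Lemma 3 gives $\sum_jR_j\le\log\det\mathbf D_0$. The determinant formula for a rank-one update gives
$$
\frac{\det\mathbf D_{k-1}}{\det\mathbf D_k}=1+P_ka_k^\dagger\mathbf D_k^{-1}a_k=1+P_k\frac{C_{kk}}{N_k}a_k^\dagger u_k=1+\frac{P_k|C_{kk}|^2}{N_k}.
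$$
Multiplying over $k$ proves (10).

If every link with $i<j$ is zero or strong, the denominator in Lemma 7 is at most $N_j$, so (10) is achieved. At equal powers its right side is $TP-\frac12QP^2+O(P^3)$, and Remark 2 gives $\mathcal S_0=2T^2/Q$. ∎
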